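\documentclass[a4paper,onecolumn,english,aps,pra]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bk}{\mathbf k}
\newcommand{\bq}{\mathbf q}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bs}{\mathbf s}
\newcommand{\bM}{\mathbf M}
\newcommand{\AFM}{\mathrm{AF_M}}

\begin{document}

\title{Modulated ground states and lock-in on heating in a dipolar bilayer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study classical dipoles on a bipartite square lattice whose sublattices are separated vertically by $z$. The commensurate antiferromagnet predicted for large $z$ is not a local energy minimum at any separation. We derive the exact low-temperature free energy in a scaling limit $z\to\infty$. It shows that the ground states are modulated, and that commensurate stripes appear only on heating, above a threshold $T_L\propto z^2e^{-2\sqrt5\pi z/a}$, where $a$ is the lattice constant.
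\end{abstract}
\maketitle

Ultracold gases in optical lattices \cite{Lahaye,Chotia} and arrays of nanomagnets \cite{Leo} make it possible to build dipolar crystals with a chosen geometry. Their ordering is delicate even in the classical limit. A single square layer has a continuous family of ground states \cite{Belobrov}, from which thermal fluctuations select stripes \cite{Prakash,DeBell}. Ground states of many other planar and bulk lattices have recently been surveyed numerically \cite{Batle}. For two offset square layers at distance $z$, Sherkunov, Cheianov and Fal'ko \cite{SCF} obtained a phase diagram from Landau and linear spin-wave theories. In it, an incommensurate state, ISW2, ends at $z_4=1.061a$. Beyond that point a commensurate antiferromagnet, $\AFM$, extends from the ordering temperature $T_c$ down to $T=0$. They left the low-temperature nature of the incommensurate states open.

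In this Article we treat the large-$z$ part of this phase diagram with spins of fixed length, the untruncated dipolar interaction and the exact Gibbs measure. We measure lengths in units of the sublattice constant $a$, and energies in units of $T_0=\mu_0\mu^2/4\pi a^3$, where $\mu$ is the magnetic moment.

We find that the layers are coupled by a term linear in gradients, whose coefficient $g(z)$ never vanishes and behaves at large $z$ as
\begin{equation}
g(z)\simeq\frac{32\pi}{5\sqrt5}\,(1+\sqrt5\pi z)\,e^{-\sqrt5\pi z}.\label{gas}
\end{equation}
As a result, there is no transition into $\AFM$ at $z_4$, or at any other $z$, either in Landau theory or at $T=0$. Commensurate stripes are instead stabilized by entropy, above a temperature $T_L=t_cg^2$, where $t_c$ is a constant given by a variational formula. The regimes are listed in Table~\ref{tab}.

Terms linear in gradients (Lifshitz invariants), and their competition with anisotropy, are the classical origin of incommensurate phases \cite{Dz}. Their exchange origin in two-sublattice antiferromagnets is discussed in Ref.~\cite{odd}. In the bilayer the anisotropy is proportional to $T$, which reverses the usual order of the phases. Our estimates on blocks of spins build on the rigorous treatment of order by disorder by Biskup, Chayes and Kivelson \cite{BCK}, but do not use reflection positivity. A continuum limit of a short-range helimagnet at $T=0$ was derived in Ref.~\cite{CFO}.

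\begin{table}[ht]
\caption{The square bilayer at large $z$. The constant $c_T\approx0.145$ is a stiffness of the single layer.}
\label{tab}
\begin{tabular}{|c|c|c|}
\hline\hline
Regime & Ref.~\cite{SCF} & This work\\ \hline
$T\to T_c$, Landau theory & $\AFM$ & ordering vector displaced from M by $g/2c_T$\\
$T=tg^2$, $t>t_c$ & $\AFM$ & stripes; scattering concentrated within $o(g)$ of the M-points\\
$T=tg^2$, $0\le t<t_c$ & $\AFM$ & in-plane texture modulated on the length $1/g$\\ \hline
\end{tabular}
\end{table}

To state these results precisely, we place unit vectors $\bs_A(\bx)$ at $(x_1,x_2,0)$ and $\bs_B(\bx)$ at $(x_1+\frac12,x_2+\frac12,z)$, with $\bx\in\mathbb Z^2$. They interact through $J^{\alpha\beta}(\mathbf r)=-\partial_\alpha\partial_\beta r^{-1}$, periodized on an $L\times L$ torus with $L$ even. The limit $L\to\infty$ is always taken first. The Fourier transform $\hat J(\bq)$ is a $6\times6$ matrix with intralayer blocks $J_0(\bq)$ and interlayer block $J_{AB}(\bq)$. Our axes follow the rows of one sublattice, so the M-points are $\bM=(\pi,0)$ and $\bM'=(0,\pi)$. Let $\lambda_M=J_0^{22}(\bM)$ and $D=J_0-\lambda_M$. We shift the energy by a constant and write
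\begin{equation}
H=\tfrac12\big(\bs,(\hat J-\lambda_M)\bs\big)=H_0+H_{AB},
\end{equation}
where $H_0$ is the intralayer part. In the staggered variables
\[
\bm\sigma_n(\bx)=\big((-1)^{x_2}s_n^1,\ (-1)^{x_1}s_n^2,\ s_n^3\big),\qquad n=A,B,
\]
the $\AFM$ states are the constant fields $\bm\sigma_n=(\cos\theta_n,\sin\theta_n,0)$. We define
\[
g=\partial_{q_1}J_{AB}^{22}(\bM),\qquad
P(\bk)=D^{11}(\bM'+\bk)=c_Lk_1^2+c_Tk_2^2+O(k^4),
\]
together with $Q(\bk)=D^{22}(\bM+\bk)=P(k_2,k_1)$ and $r(\bk)=D^{12}(\bM+\bk)+D^{12}(\bM'+\bk)$. A prime on a function of $\bk$ denotes the shift $\bk\to\bk+(\pi,\pi)$, and a bar denotes the Brillouin zone average. The harmonic free energy of two uncoupled layers, per unit cell, is $f_0+TW(\theta_A)+TW(\theta_B)$, where
\begin{align}
f_0&=-2T\ln(2\pi T)+T\,\overline{\ln Q}+T\,\overline{\ln D^{33}},\nonumber\\
W(\theta)&=\tfrac14\,\overline{\ln\big[(U_\theta U_\theta'-r^2\sin^2\theta\cos^2\theta)/QQ'\big]},\qquad
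U_\theta=P\sin^2\theta+Q\cos^2\theta.\label{W}
\end{align}

Now let $\mathbf m_n(\by)=(\cos\theta_n(\by),\sin\theta_n(\by))$ be smooth fields on the plane, periodic with an arbitrary square cell. Denoting the spatial mean by $[\,\cdot\,]_{\rm av}$, we set
\begin{align}
\mathcal G&=\tfrac12\sum_n\Big[c_L\big\{(\partial_1m_n^1)^2+(\partial_2m_n^2)^2\big\}+c_T\big\{(\partial_2m_n^1)^2+(\partial_1m_n^2)^2\big\}\Big]_{\rm av},\nonumber\\
\mathcal L&=\big[m_B^2\,\partial_1m_A^2+m_B^1\,\partial_2m_A^1\big]_{\rm av},\qquad
\mathcal W=\big[W(\theta_A)+W(\theta_B)\big]_{\rm av},\nonumber\\
\Phi(t)&=\inf\,(\mathcal G+\mathcal L+t\mathcal W),\qquad
t_c=\sup\frac{\mathcal L^2}{4\mathcal G\mathcal W}.\label{Phi}
\end{align}
Superscripts on $m_n$ label components, and the supremum is over nonconstant fields. Finally, let $f$ be the exact free energy per unit cell, with the area measure on each sphere. Let $\nu$ be the distribution of $\bq$ given by the structure factor $\sum_n\langle|\bs_n(\bq)|^2\rangle$, normalized to unity, and let $d(\bq)$ be the distance to the nearest M-point. At $T=0$, averages refer to any ground state. We prove the following four statements.

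(i) For every $z\ge0$ one has $g>0$, and the spectrum of $\hat J$ extends below $\lambda_M$. No $\AFM$ state is a local minimum of the energy, or of the mean-field free energy at any temperature.

(ii) As $z\to\infty$, the lowest eigenvalue of $\hat J$ is $\lambda_M-[1+o(1)]g^2/4c_T$. It is attained at $d=[1+o(1)]g/2c_T$.

(iii) As $z\to\infty$ with $T=tg^2$ and $t\ge0$ fixed,
\begin{equation}
f=f_0(T)+g^2\Phi(t)+o(g^2).\label{main}
\end{equation}
Moreover $0<1/[4c_TW''(0)]\le t_c<\infty$, with $\Phi(t)<0$ for $t<t_c$ and $\Phi(t)=0$ for $t\ge t_c$.

(iv) In the same limit, for $t<t_c$ there is an $\alpha>0$ such that eventually $\nu\{\alpha g\le d\le g/\alpha\}\ge\alpha$. For $t>t_c$ one has $\nu\{d\ge\alpha g\}\to0$ for every $\alpha>0$, and the spins align with the lattice axes: $\langle(s^1s^2)^2\rangle\to0$. In both cases the mean of $(s^3)^2$ tends to zero.

Below, $c$ and $C$ are positive constants, which may depend on $t$. We start from the single layer and show that
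\begin{equation}
c_0N\le H_0\le CN,\qquad
N=\tfrac12\sum_{n,\bx}\big(|\nabla\sigma_n^1|^2+|\nabla\sigma_n^2|^2+|\sigma^3_n|^2\big),\label{coer}
\end{equation}
where $c_0>0$ and $\nabla$ is the lattice gradient. The corresponding bound for cubic lattices was conjectured by Fr\"ohlich and Spencer and proved by Giuliani \cite{Giuliani}. We use $r^{-1}=2\pi^{-1/2}\int_0^\infty e^{-u^2r^2}du$ and Poisson summation to get
\begin{equation}
D(\bq)=2\sqrt\pi\int_0^\infty\frac{du}{u^2}\big[E(\bq)-\vartheta_2(0)\vartheta_0(\pi)\big],\qquad
\vartheta_j(p)=\sum_{l\in\mathbb Z}(p+2\pi l)^je^{-(p+2\pi l)^2/4u^2}.\label{theta}
\end{equation}
The nonzero entries of the symmetric matrix $E$ are
\[
E^{11}=\vartheta_2(q_1)\vartheta_0(q_2),\quad E^{22}=\vartheta_0(q_1)\vartheta_2(q_2),\quad
E^{12}=\vartheta_1(q_1)\vartheta_1(q_2),\quad E^{33}=2u^2\vartheta_0(q_1)\vartheta_0(q_2).
\]
In particular, $D$ is smooth away from $\bq=0$. Put $h=\vartheta_2-\vartheta_1^2/\vartheta_0$. The in-plane block of $E$ exceeds ${\rm diag}\,[h(q_1)\vartheta_0(q_2),\vartheta_0(q_1)h(q_2)]$ by a nonnegative matrix of rank at most one. Jacobi's product formula,
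\begin{equation}
\vartheta_0(p)\propto\prod_{l\ge1}(1+b_l\cos p),\qquad b_l=1/\cosh[(2l-1)u^2],\label{jac}
\end{equation}
gives $\vartheta_0(p)-\vartheta_0(\pi)\ge c_u(1+\cos p)$ with $c_u>0$. The lower bound in Eq.~(\ref{coer}) therefore follows if, for each $u$,
\begin{equation}
h(p)-h(0)\ge c_u(1-\cos p),\qquad 2u^2\vartheta_0(\pi)>\vartheta_2(0).\label{two}
\end{equation}

For $u^2\ge\pi$, write $x=\cos p$. Then $b_l<0.087$ and $h=2u^2\vartheta_0v$, where $v=1-2u^2\sum_lb_l(x+b_l)/(1+b_lx)^2<2$. Hence
\[
\frac{dh}{dx}=2u^2\vartheta_0\sum_l\frac{b_l}{1+b_lx}\Big[v-2u^2\frac{1-b_lx-2b_l^2}{(1+b_lx)^2}\Big]<0\qquad(|x|\le1).
\]
The second inequality in Eq.~(\ref{two}) reads $\sum_l[(-1)^l-1+2u^2l^2]e^{-u^2l^2}>0$, and every term with $l\ne0$ is positive.

For $u^2\le\pi$, put $\kappa=\pi^2/u^2\ge\pi$ and $y=\kappa p/\pi\in[0,\kappa]$. The dual product formula gives
\[
h\propto e^{-y^2/4\kappa}\sum_l\beta_l\frac{\cosh y+\beta_l}{1+\beta_l\cosh y}\prod_{j\ne l}(1+\beta_j\cosh y),\qquad\beta_l=1/\cosh[(2l-1)\kappa].
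\]
Since $\beta_l\cosh y\le1$ and $\beta_l<\frac12$, each fraction is at least $1+\frac14(\cosh y-1)\ge\cosh(y/2)$. The function $y^{-2}\ln\cosh(y/2)$ decreases, and it exceeds $1/4\kappa$ at $y=\kappa$ because $\kappa>4\ln2$. Thus $h(p)\ge h(0)e^{c_uy^2}$. Also, $2u^2\vartheta_0(\pi)\ge4\pi^2e^{-\kappa/4}/\kappa>9\pi^2e^{-\kappa}\ge\vartheta_2(0)$. This proves Eq.~(\ref{two}). The upper bound in Eq.~(\ref{coer}) follows from $D\ge0$ and $P\le Ck^2$.

To identify the ordering vector of the Landau theory, we apply the same Gaussian representation to the interlayer sum. The sums over the two half-integer coordinates factorize into $\sum_l(-1)^l(2l+1)\eta^{(l+1/2)^2}$ and $\sum_l(-1)^ll^2\eta^{l^2}$, where $\eta=e^{-\pi^2/u^2}$. Their product forms give
\begin{equation}
g=8\pi^{7/2}\int_0^\infty\frac{du}{u^4}\,e^{-u^2z^2}\eta^{1/4}\prod_{l\ge1}(1-\eta^{2l})^3\,\Big(-\eta\frac{d}{d\eta}\prod_{l\ge1}\frac{1-\eta^l}{1+\eta^l}\Big).\label{g}
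\end{equation}
Every factor of the last product decreases with $\eta$, so $g>0$. The leading power, $2\eta^{5/4}$, yields Eq.~(\ref{gas}).

On the line $\bq=(\pi+k,0)$, mirror symmetry decouples the second spin component from the other two. On this line $J_{AB}^{22}$ is odd in $k$, because the interlayer displacements are half-integer. The eigenvalues of this branch are therefore
\[
\lambda_M\pm gk+c_Tk^2+O(k^3),
\]
and one of them lies below $\lambda_M$ for small $k\ne0$.

The same symmetries show that every $\AFM$ state is a null vector of $\hat J-\lambda_M$. To test its stability with spins of fixed length, we add $\rho\cos\bk\cdot\mathbf r$ to $\theta_A$ and $\rho\sin\bk\cdot\mathbf r$ to $\theta_B$, where $\mathbf r$ is the position of the spin. The energy per cell becomes
\begin{equation}
-\tfrac12g\rho^2\,(k_1\cos\theta_A\cos\theta_B+k_2\sin\theta_A\sin\theta_B)+O(\rho^2k^2)+O(\rho^3).
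\end{equation}
This is negative for a suitable small $\bk$ and still smaller $\rho$, unless the layers carry mutually perpendicular stripes. Those exceptional states are limits of unstable states of the same energy, so they are not local minima either. The mean-field entropy depends only on the lengths of the local moments, which these rotations preserve. This proves (i).

At large $z$ the interlayer energy can be replaced by an in-plane exchange of strength $g/2$ between nearest A and B sites,
\begin{equation}
H_L=-\frac g2\sum_{\langle ij\rangle}(s_i^1s_j^1+s_i^2s_j^2)
=g\sum_\bx\big(\sigma_B^2\tilde\nabla_1\sigma_A^2+\sigma_B^1\tilde\nabla_2\sigma_A^1\big),\qquad
|H_{AB}-H_L|\le\frac Cz\,N.\label{HL}
\end{equation}
Here $\tilde\nabla$ is the gradient averaged over two parallel edges of a plaquette. To check the bound, we expand $J_{AB}(\bq)$ in reciprocal lattice vectors $\mathbf G$. Each term is $e^{-|\bq+\mathbf G|z}$ times a homogeneous function of $\bq+\mathbf G$ of degree one. Hence $\|J_{AB}\|\le C/z$, which suffices for $d\ge1$. For $d\le1$, the symbol of $H_{AB}-H_L$ and its first two derivatives are exponentially small in $z$. At $\bM$, its $22$ entry vanishes together with its gradient, and its other entries with an index $2$ vanish. The same holds at $\bM'$ for the index $1$. This gives Eq.~(\ref{HL}).

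By Eqs.~(\ref{coer}) and (\ref{HL}), eigenvalues below $\lambda_M$ require $d=O(g)$. Near $\bM$, components $1$ and $3$ are gapped, and $D^{12}(\bM+\bk)=O(k_1k_2)$ by mirror symmetry. The lowest eigenvalue there is $\lambda_M+[1+o(1)](c_Tk_1^2+c_Lk_2^2)-g|k_1|$. Minimizing over $\bk$ proves (ii).

To extend the analysis to $T>0$, we need the entropy of spin waves. We parametrize deviations from the direction $\theta$ by
\begin{equation}
\bm\sigma=\big(\sqrt{1-\zeta^2}\cos(\theta+\phi),\ \sqrt{1-\zeta^2}\sin(\theta+\phi),\ \zeta\big),\label{coord}
\end{equation}
with area element $d\phi\,d\zeta$. To quadratic order, the single-layer energy has the symbol $D^{33}$ for $\zeta$. For $\phi$ it has the diagonal symbol $U_\theta$ and the element $-r\sin\theta\cos\theta$ between $\bk$ and $\bk+(\pi,\pi)$. Its determinant gives Eq.~(\ref{W}). By Eq.~(\ref{coer}), the $\theta$-derivatives of this form are bounded by multiples of the form itself, so $W$ is smooth.

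That $W$ favors stripes is known from spin-wave calculations \cite{Prakash,DeBell}. A finite threshold $t_c$ requires nondegenerate minima, so we prove the quantitative bound
\begin{equation}
W(\theta)\ge10^{-3}\,w,\qquad w=\sin^2\theta\cos^2\theta.\label{sel}
\end{equation}
Symmetrizing in $k_1\leftrightarrow k_2$, and then using concavity in $w\in[0,\frac14]$, we have
\begin{equation}
4W=\overline{\ln\Big[1+w\frac{(P-Q)^2}{PQ}\Big]}+\overline{\ln(1-\epsilon)}\ \ge\ 8wS+\overline{\ln(1-\epsilon)},\label{split}
\end{equation}
where $\epsilon=wr^2/U_\theta U_\theta'$ and $S=\overline{\ln[(P+Q)/2\sqrt{PQ}]}$. Poisson summation along columns and rows gives
\begin{align}
P(\bk)&=4\sum_{j\ge1}(-1)^{j+1}F_j(1-\cos jk_2)+2\sum_{j\ge1}a_j(k_2)(1-\cos jk_1),\label{bessel}\\
F_j&=2\sum_{l\ge1}(2\pi l)^2K_0(2\pi lj),\qquad
a_j(k_2)=\frac2{j^2}\sum_{p\in\pi+k_2+2\pi\mathbb Z}\psi(j|p|).\nonumber
\end{align}
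Here $\psi(p)=p^2K_0(p)+pK_1(p)>0$, $\psi(0)=1$, and $\psi$ is decreasing and convex for $p\ge\pi$. Tabulated values of the Bessel functions give
\begin{gather*}
\psi(l\pi)=0.39778,\ 0.04239,\ 0.00321,\ 0.00021,\dots,\qquad
\psi''(l\pi)=0.10767,\ 0.02470,\ 0.00228,\dots,\\
F_j=0.072757,\ 0.000096,\dots,
\end{gather*}
and each further term is less than a tenth of the previous one. In particular, $c_L\approx1.787$ and $c_T\approx0.145$, as in Ref.~\cite{MR}.

Put $X=1-\cos k_1$ and $Y=1-\cos k_2$. By Eqs.~(\ref{theta}) and (\ref{jac}), $P$ is convex in $Y$. Its tangent at $Y=0$, with the positive $a_j$ terms for $j\ge3$ dropped, gives
\begin{equation}
P\ge0.288Y+X(3.205+0.876Y)+XX'(0.169+0.39Y).\label{Plow}
\end{equation}
For $0\le k_2<\pi$ we also have
\begin{equation}
P\le P(0,k_2)+k_1^2\sum_jj^2a_j\le0.2911Y+\frac{2\pi k_1^2}{\pi-k_2}.\label{Pup}
\end{equation}
The first term is bounded by its chord in $Y$. For the second, the Fourier transform of $\psi(|p|)$ is $\pi(2-\omega^2)(1+\omega^2)^{-5/2}$, which is negative for $|\omega|\ge2$. Poisson summation thus gives $2\sum_{j\ge1}\psi(jp)\le2\pi/p-1$ for $p=\pi-k_2$. The remaining values of $p$ contribute at most $2\sum_{j,l\ge1}\psi(\pi jl)<1$.

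These bounds imply $Q/P\ge11/(1+\xi^2)$, where $\xi^2=2\pi k_1^2/[0.2911(\pi-k_2)Y]$. The region $\xi^2<10$, $k_1\ge0$ fits inside $[0,\pi]^2$. It is disjoint from its image under $k_1\leftrightarrow k_2$, since $Q>P$ on it. Keeping only these two regions,
\begin{equation}
S\ge\frac2{\pi^2}\sqrt{\frac{0.2911}\pi}\int_0^\pi\!\sqrt p\,\cos\frac p2\,dp\int_0^{\sqrt{10}}\!\ln\frac{12+\xi^2}{\sqrt{44(1+\xi^2)}}\,d\xi>0.0857.\label{gain}
\end{equation}
The first integral exceeds $1.99$, by four terms of the cosine series. The second equals $2\sqrt{12}\arctan\sqrt{5/6}-\sqrt{10}-\arctan\sqrt{10}>0.699$.

For the negative term in Eq.~(\ref{split}), Eq.~(\ref{Plow}) gives $P\ge XV+0.144X'Y$, with $V=3.2+1.02Y+X'(0.169+0.39Y)\ge2.62Y$. The function $VV'-YY'$ is concave in each of $X$ and $Y$, and it exceeds $18.5$ at the corners of $[0,2]^2$. Therefore
\begin{equation}
PP'\ge XX'(18.5+YY')+0.377\,YY'(4-2XX')\ge18.5\sin^2k_1+1.5\sin^2k_2.\label{PP}
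\end{equation}
Next, $r(\bk)=R(\bM+\bk)$, where
\[
R(\bq)=24\sum_{i,j\ge1,\ i+j\ \rm even}\mu_{ij}\sin iq_1\sin jq_2,\qquad\mu_{ij}=ij\,(i^2+j^2)^{-5/2}.
\]
Writing the power as an integral of Gaussians shows that $R$ is a nonnegative-definite kernel in $(q_1,q_2)$. Hence $R(\bq)^2\le R(q_1,q_1)R(q_2,q_2)$. The even sites form a rotated square lattice of spacing $\sqrt2$, so for $0\le p\le\pi$
\[
R(p,p)=2^{-3/2}\big[P(2p,\pi)-P(0,\pi-2p)\big]\le\sqrt2\,\big[p(\pi-p)+0.32\sin^2p\big]\le\sqrt2\,\pi\sin p.
\]
For the first inequality we summed the $\psi(0)$ terms of Eq.~(\ref{bessel}) exactly and used $1-\cos jk\le j^2(1-\cos k)$ in the others. The second follows from $\sin p\ge p-p^3/6$ for $p\le1.2$, from $\pi^2/4+0.32<\pi\sin1.2$ for $1.2\le p\le\pi/2$, and from symmetry. The arithmetic-geometric mean inequality and Eq.~(\ref{PP}) now give
\begin{equation}
\epsilon\le\frac{r^2}{4\sqrt{PP'QQ'}}\le\frac{2\pi^2}{80},\qquad
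\overline\epsilon\le w\,\overline{r^2\Big(\frac{\sin^2\theta}{PP'}+\frac{\cos^2\theta}{QQ'}\Big)}\le\frac w{20}\,\overline{R^2/\sin^2q_2}.\label{eps}
\end{equation}
By Parseval's identity, the last average equals $288\sum_{i,j\ge1}\tau_{ij}^2$, where $\tau_{ij}$ is the sum of $\mu_{il}$ over $l\ge j$ with $i+l$ even. Jensen's inequality gives $\mu_{il}\le\frac i2\int_{l-1}^{l+1}y\,(i^2-1+y^2)^{-5/2}dy$, and so
\[
\tau_{ij}\le\tfrac i6\,[\,i^2-1+(j-1)^2]^{-3/2}.
\]
Keeping $\mu_{11}$, $\mu_{13}$ and $\mu_{22}$ exactly, we find that the rows $i=1$ and $i=2$ contribute less than $0.0360$ and $0.0020$ to $\sum\tau_{ij}^2$. A row $i\ge3$ contributes at most
\[
\frac{i^2}{36}\Big[(i^2-1)^{-3}+\frac{3\pi}{16}(i^2-1)^{-5/2}\Big]\le\frac{0.0352}{i^3},
\]
and these rows total less than $0.0028$. Thus $\overline\epsilon\le0.59w$. The first bound in Eq.~(\ref{eps}) implies $-\ln(1-\epsilon)\le1.15\epsilon$. Equations (\ref{split}) and (\ref{gain}) then give $4W\ge(0.685-0.679)w$, which proves Eq.~(\ref{sel}).

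We can now locate the threshold of the continuum problem. Rescaling $\by$ by a factor $\lambda$ of either sign turns the functional into $\lambda^2\mathcal G+\lambda\mathcal L+t\mathcal W$, whose minimum is $t\mathcal W-\mathcal L^2/4\mathcal G$. Uniform stripes give zero. Hence $\Phi<0$ for $t<t_c$ and $\Phi=0$ otherwise. The fields $\theta_A=\rho\cos y_1$, $\theta_B=\rho\sin y_1$ with $\rho\to0$ give $t_c\ge1/[4c_TW''(0)]$.

For the upper bound, each term of $\mathcal L$ has the form $[\mathbf A(\bm\theta)\cdot\partial_j\bm\theta]_{\rm av}$, with $\mathbf A$ smooth on the torus of $\bm\theta=(\theta_A,\theta_B)$. Subtracting from $\mathbf A$ the gradient of a smooth function on this torus does not change the mean. We choose that function so that $\mathbf A$ vanishes at the sixteen zeros of $W(\theta_A)+W(\theta_B)$. Equation (\ref{sel}) then gives $|\mathbf A|^2\le C[W(\theta_A)+W(\theta_B)]$. By the Cauchy-Schwarz inequality, $\mathcal L^2\le C\mathcal G\mathcal W$, so $t_c<\infty$.

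To prove Eq.~(\ref{main}), we first bound $f$ from above with the Gibbs variational principle. We fix smooth periodic fields $\mathbf m_n$ and divide each layer into blocks of fixed even side $\ell$. The reference directions are $\theta_n(g\bx)$, with the period adjusted by a factor $1+o(1)$ to fit the blocks. Independently in each block, we draw $(\phi,\zeta)$ of Eq.~(\ref{coord}) from the thermal Gaussian distribution of the harmonic single-layer energy. That energy is taken at the angle of the block center, with $\phi=\zeta=0$ outside the block, and the distribution is cut off at $|\phi|,|\zeta|\le T^{1/3}$.

The mean spin is $[1-O(T)]\mathbf m_n(g\bx)$. By Eqs.~(\ref{coer}) and (\ref{HL}) and the Fourier series of $\mathbf m_n$, it contributes $g^2(\mathcal G+\mathcal L)+o(g^2)$ to the energy per cell. The covariance contributes $T+o(T)$ per spin to $H_0$, by equipartition, and nothing to $H_{AB}$. The entropy of a block is $\ell^2\ln(2\pi eT)-\frac12\ln\det+o(1)$, where $\det$ is the determinant of its harmonic form.

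As $\ell\to\infty$, $\ell^{-2}\ln\det$ tends to its bulk value, uniformly in $\theta$. Indeed, after a uniform approximation of the symbol by a trigonometric polynomial, the form differs from its periodic version by a matrix of rank $O(\ell)$. The eigenvalue distributions therefore converge. Small eigenvalues do not affect the limit: by Eq.~(\ref{coer}) and comparison with the Laplacian, the $j$th eigenvalue is at least $c(j-1)/\ell^2$, and the first is at least $c/\ell^3$. Letting $z\to\infty$ and then $\ell\to\infty$, and optimizing $\mathbf m_n$, we obtain
\begin{equation}
f\le f_0+g^2\Phi(t)+o(g^2).\label{upper}
\end{equation}

For the lower bound we separate slow and fast modes. We fix a small $\delta>0$, put $\gamma=c_0\delta/4$, and take $\Lambda$ sufficiently large, depending on $\delta$. Write $\bm\sigma=\bm\sigma^<+\bm\sigma^>$, where $\bm\sigma^<$ consists of the in-plane Fourier modes with $|\bk|\le\Lambda g$. These modes define smooth periodic fields through $\bm\sigma_n^<(\bx)=\mathbf m_n(g\bx)$, which need not have unit length. Let $0\le\chi(\bq)\le1$ be a smooth function of $d$, equal to $0$ for $d\le\delta$ and to $1$ for $d\ge2\delta$. Expansion of the symbols near the M-points gives, as $z\to\infty$,
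\begin{align}
&H_0\ge g^2L^2\mathcal G[\mathbf m]+\tfrac12\sum_n(\bs_n,\chi D\bs_n)-o(1)N,\nonumber\\
&\big|H_L-g^2L^2\mathcal L[\mathbf m]\big|\le[C/\Lambda+o(1)]N,\qquad
\sum_n\big[|\mathbf m_n-\bm\sigma_n|^2\big]_{\rm av}\le\frac{CN}{\Lambda^2g^2L^2}.\label{modes}
\end{align}
In the first line, the only slow-fast cross term comes from $D^{12}=O(k^2)$, and it is at most $C\Lambda gN$. In the second line we used $g\le|\bk|/\Lambda$ for the fast in-plane modes, and took $\bm\sigma_n$ constant on each unit cell.

We extend $W$ from the equator of the sphere to a bounded nonnegative Lipschitz function on $\mathbb R^3$, even in each component. Then $(1-|\mathbf m|)^2\le|\mathbf m-\bm\sigma|^2$ and $t|W(\mathbf m)-W(\bm\sigma)|\le\Lambda|\mathbf m-\bm\sigma|^2+C/\Lambda$. Now use $H_0\ge(1-\delta)H_0+4\gamma N$. One term $\gamma N$ absorbs the energy errors in Eqs.~(\ref{HL}) and (\ref{modes}). A second one exceeds $2\Lambda g^2L^2\sum_n[|\mathbf m_n-\bm\sigma_n|^2]_{\rm av}$. Thus, for large $z$, every configuration satisfies
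\begin{equation}
H\ge g^2L^2\Big(\mathcal F[\mathbf m]-\frac C\Lambda\Big)+\gamma N+\sum_n\Big(H_f[\bs_n]-T\sum_\bx W(\bm\sigma_n(\bx))\Big),\label{dec}
\end{equation}
where
\[
\mathcal F=(1-\delta)\mathcal G+\mathcal L+t\mathcal W+\Lambda\sum_n\big[(1-|\mathbf m_n|)^2\big]_{\rm av},\qquad
H_f[\bs]=\tfrac12(1-\delta)(\bs,\chi D\bs)+\gamma N[\bs],
\]
and $H_f$ refers to one layer. The purpose of adding and subtracting $W$ is to make the free energy of the last term in Eq.~(\ref{dec}) almost independent of the local orientation. Precisely, we claim that as $T\to0$
\begin{equation}
-2T\lim_{L\to\infty}L^{-2}\ln Z_f\ge f_0-T[C\delta+o(1)],\qquad Z_f=\int\prod d\bs\ e^{-H_f/T+\sum W}.\label{fast}
\end{equation}
The limit exists because the interaction is summable.

To prove this, we take blocks of side $\ell=2\lceil\ln(1/T)\rceil$ and let $L$ be a multiple of $\ell$. Write $N=\frac12\|B\bs\|^2$, where the translation-invariant operator $B$ lists $s^3$ and the nearest-neighbor sums and differences that appear in $N$. Since $B^\dagger B$ is invertible away from the M-points, $(1-\delta)\chi D=B^\dagger\Gamma B$ with a continuous symbol $\Gamma\ge0$. For a block $b$, let $(B\bs)_b$ be $B\bs$ restricted to the $(\ell-1)^2$ sites where it involves only spins of $b$. Let $N_b$ collect the terms of $N$ inside $b$, and set
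\[
H_b=\tfrac12\big((B\bs)_b,\Gamma(B\bs)_b\big)+\tfrac12\gamma N_b.
\]
Averaging $\sum_bH_b$ over the $\ell^2$ positions of the tiling replaces $\Gamma$ by $(1-1/\ell)^2$ times its Fej\'er mean, which converges uniformly to $\Gamma$. For large $\ell$, this average is therefore at most $H_f$. Convexity of the exponential gives $Z_f\le Z_b^{L^2/\ell^2}$, where $Z_b$ is the corresponding integral for one block.

Configurations with $N_b>T\ell^4$ contribute at most $\exp(C\ell^2-\gamma\ell^4/2)$ to $Z_b$, which is negligible compared with $(cT)^{\ell^2}$. In all other configurations, every $\bm\sigma(\bx)$ is within $C(T\ell^5)^{1/2}$ of the in-plane direction $\theta$ of the corner spin. We use Eq.~(\ref{coord}) with $\phi=0$ at that corner. The anharmonic part of $H_b$ is $O(T^{3/2}\ell^8)=o(T)$, and $\sum W=\ell^2W(\theta)+o(1)$. Gaussian integration over the other $2\ell^2-1$ variables gives
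\[
\ell^{-2}\ln Z_b\le\ln(2\pi T)+\max_\theta\Big[W(\theta)-\frac{\ln\det_\theta}{2\ell^2}\Big]+o(1),
\]
where we used $|\ln T|=o(\ell^2)$. The determinant converges to its bulk value by the argument preceding Eq.~(\ref{upper}), with $\gamma N_b$ controlling the small eigenvalues. The bulk symbol is now $(1-\delta)\chi D+\frac12\gamma B^\dagger B$. It is at least $c\delta D$ everywhere, and at least $(1-\delta)D$ outside an area $O(\delta^2)$. Hence
\[
\frac{\ln\det_\theta}{2\ell^2}\ge\tfrac12\,\overline{\ln Q}+\tfrac12\,\overline{\ln D^{33}}+W(\theta)-C\delta-o(1),
\]
and Eq.~(\ref{fast}) follows.

For the slow modes we claim that
\begin{equation}
\Phi_-\equiv\liminf_{\delta\to0,\ \Lambda\to\infty}\ \inf\mathcal F\ \ge\ \Phi(t),\label{slow}
\end{equation}
where the infimum is over periodic fields with any period. For large $\Lambda$, the integrand of $\mathcal F$ is at least $\sum_n[c|\nabla\mathbf m_n|^2+\frac12\Lambda(1-|\mathbf m_n|)^2]-C$. Fix a length $b$. By averaging over translations, each field has a square of side $b$ on which the mean of the integrand is at most $\mathcal F$. On these squares, a minimizing sequence has a subsequence converging weakly in $H^1$ and strongly in $L^2$. The limit fields have unit length. An $H^1$ map from a square to the circle has an $H^1$ phase \cite{BZ}. Lower semicontinuity thus provides real angles $\bm\theta_b$ on the square, for which the integrand $e$ of $\mathcal G+\mathcal L+t\mathcal W$ has mean at most $\Phi_-$.

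It remains to make these fields periodic, for which we use the blow-up method of Fonseca and M\"uller \cite{FM}. After subtraction of constants, the functions $\bm\theta_b(b\by)/b$ are bounded in $H^1$ of the unit square. Along a sequence $b\to\infty$, they converge in $L^2$ to an $H^1$ function, and the positive measures $[e(b\by)+C]d\by$ converge weakly. An $H^1$ function is differentiable in the $L^2$ sense almost everywhere. We choose such a point at which the density of the limit measure is at most $\Phi_-+C$.

Small neighborhoods of this point give, in the original variables, squares of side $b'\to\infty$ with two properties. The mean of $e$ is at most $\Phi_-+o(1)$, and the mean square distance of $\bm\theta$ from an affine function with fixed gradient is $o(b'^2)$. We change that gradient by $O(1/b')$, so that the increments across the square are multiples of $2\pi$. Among $j$ nested boundary frames of width $b'/j^2$, one carries at most a fraction $1/j$ of $\int|\nabla\bm\theta|^2$. We interpolate to the affine function within this frame, and use the affine function outside it. The mean of $e$ grows by at most $O(1/j)+j^4o(1)$. The resulting $\mathbf m_n$ are periodic, and smoothing the angles changes the energy arbitrarily little. Letting $b'\to\infty$ and then $j\to\infty$ proves Eq.~(\ref{slow}).

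We now average Eq.~(\ref{dec}) in the Gibbs state and subtract $T$ times its entropy. The variational principle and Eq.~(\ref{fast}) give
\begin{equation}
\frac{f-f_0}{g^2}\ge\langle\mathcal F\rangle+\frac{\gamma\langle N\rangle}{g^2L^2}-C\delta-\frac C\Lambda-o(1).\label{master}
\end{equation}
At $T=0$ this follows directly from $H_f\ge0$. We let $z\to\infty$, then $\Lambda\to\infty$, and then $\delta\to0$. Together with Eqs.~(\ref{upper}) and (\ref{slow}), this completes the proof of (iii).

The same inequality determines the structure factor. With one fixed choice of $\delta$ and $\Lambda$, Eqs.~(\ref{upper}) and (\ref{master}) and $\mathcal F\ge-C$ give $\langle N\rangle\le Cg^2L^2$. Hence the mean of $(s^3)^2$ is $O(g^2)$, and for any $\Lambda$ the fast modes carry weight at most $C/\Lambda^2$ in $\nu$.

For $t<t_c$, we choose $\delta$ and $\Lambda$ so that $\langle\mathcal L\rangle\le\langle\mathcal F\rangle\le\Phi/2<0$ at large $z$. The Fourier representation of $\mathcal L$ gives $|\langle\mathcal L\rangle|\le\int_{d\le\Lambda g}(d/g)\,d\nu$. Therefore
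\[
\nu\{|\Phi|g/4\le d\le\Lambda g\}\ge|\Phi|/4\Lambda.
\]
For $t>t_c$, we choose $0<\varepsilon<1$ with $(1-\varepsilon)^2t\ge t_c$, so that $(1-\varepsilon)(\mathcal G+t\mathcal W)+\mathcal L\ge0$ for unit fields. The proof of Eq.~(\ref{slow}) applies equally to $\mathcal F-\varepsilon(\mathcal G+t\mathcal W)$, and shows that its infimum is asymptotically nonnegative. Equations (\ref{upper}) and (\ref{master}) then force $\langle\mathcal G\rangle\to0$ and $\langle\mathcal W\rangle\to0$, in the same order of limits. It follows that
\[
\nu\{d\ge\alpha g\}\le C\langle\mathcal G\rangle/\alpha^2+C/\Lambda^2\to0.
\]
By Eq.~(\ref{modes}) also $\langle W(\bm\sigma)\rangle\to0$, and Eq.~(\ref{sel}) gives $\langle(s^1s^2)^2\rangle\to0$. This proves (iv).

A simple example of a texture with lower energy than $\AFM$ is the spiral $\theta_A=\theta_B-\pi/2=-(y_1+y_2)/[2(c_L+c_T)]$. Together with (ii), it gives
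\[
-\frac1{4c_T}\le\Phi(0)\le-\frac1{4(c_L+c_T)}.
\]
We have not determined the optimal texture or the numerical value of $t_c$. The threshold is proved to be sharp in the limit $z\to\infty$. We do not claim a singularity of $f$, or strict long-range order, at fixed $z$. The other phases of Ref.~\cite{SCF}, including those of the triangular bilayer, are not addressed here.

The modulation should be easiest to observe near $z\approx a$. Extrapolating Eq.~(\ref{gas}) and (ii) to $z=1.061a$, we estimate $g\approx0.044$ and a displacement of the ordering vector by about $0.15/a$, which corresponds to a period of some $40$ sites. The lowest eigenvalue then lies only about $0.003T_0$ below $\lambda_M\approx-5.1T_0$, which may explain why a phase boundary was placed there. The displacement is nevertheless about $5\%$ of the distance from $\Gamma$ to M, and could be sought by Bragg scattering of light \cite{Corcovilos}. The signature of the lock-in is scattered intensity that collapses onto the M-points as the sample is heated.

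\begin{thebibliography}{99}
\bibitem{Lahaye} T. Lahaye, C. Menotti, L. Santos, M. Lewenstein, and T. Pfau, Rep. Prog. Phys. \textbf{72}, 126401 (2009).
\bibitem{Chotia} A. Chotia \emph{et al.}, Phys. Rev. Lett. \textbf{108}, 080405 (2012).
\bibitem{Leo} N. Leo \emph{et al.}, Nat. Commun. \textbf{9}, 2850 (2018).
\bibitem{Belobrov} P. I. Belobrov, R. S. Gekht, and V. A. Ignatchenko, Sov. Phys. JETP \textbf{57}, 636 (1983).
\bibitem{Prakash} S. Prakash and C. L. Henley, Phys. Rev. B \textbf{42}, 6574 (1990).
\bibitem{DeBell} K. De'Bell, A. B. MacIsaac, I. N. Booth, and J. P. Whitehead, Phys. Rev. B \textbf{55}, 15108 (1997); A. Carbognani, E. Rastelli, S. Regina, and A. Tassi, Phys. Rev. B \textbf{62}, 1015 (2000).
\bibitem{Batle} J. Batle, arXiv:2609.02934 and arXiv:2609.02936 (2026).
\bibitem{SCF} Y. Sherkunov, V. V. Cheianov, and V. Fal'ko, \emph{Phase transitions in dipolar gases in optical lattices}, arXiv:1111.0550 (2011).
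\bibitem{Dz} I. E. Dzyaloshinskii, Sov. Phys. JETP \textbf{19}, 960 (1964); P. Bak, Rep. Prog. Phys. \textbf{45}, 587 (1982).
\bibitem{odd} \emph{Incommensuration in odd-parity antiferromagnets}, arXiv:2508.06713 (2025).
\bibitem{BCK} M. Biskup, L. Chayes, and S. A. Kivelson, Ann. Henri Poincar\'e \textbf{5}, 1181 (2004).
\bibitem{CFO} M. Cicalese, M. Forster, and G. Orlando, arXiv:1904.07792 (2019).
\bibitem{Giuliani} J. Fr\"ohlich and T. Spencer, J. Stat. Phys. \textbf{24}, 617 (1981); A. Giuliani, J. Stat. Phys. \textbf{134}, 1059 (2009).
\bibitem{MR} Yu. M. Malozovsky and V. M. Rozenbaum, Physica A \textbf{175}, 127 (1991).
\bibitem{BZ} F. Bethuel and X. Zheng, J. Funct. Anal. \textbf{80}, 60 (1988).
\bibitem{FM} I. Fonseca and S. M\"uller, SIAM J. Math. Anal. \textbf{23}, 1081 (1992). The selection of a boundary frame is De Giorgi's slicing argument.
\bibitem{Corcovilos} T. A. Corcovilos, S. K. Baur, J. M. Hitchcock, E. J. Mueller, and R. G. Hulet, Phys. Rev. A \textbf{81}, 013415 (2010).
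\end{thebibliography}

\end{document}
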